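\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Well-posedness for a damped fractional evolution equation]
{A short proof of well-posedness for the damped semilinear evolution equation
with fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Fujiwara, Ikeda and Wakasugi on time
decay and on local and small data global well-posedness for
$\partial_t^2u+\partial_tu+(-\Delta)^{\sigma/2}u=\cN(u)$ in weighted Sobolev
spaces. The nonlinearity is handled by the H\"older and Sobolev inequalities.
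No fractional chain rule, fractional Leibniz rule or pointwise spatial decay
of the kernel is needed. All dimensions and all the endpoint exponents of the
original theorems are covered. The printed well-posedness statements need
three corrections, and we give a counterexample for each.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Linear Problem}
Let $n\in\mathbb N$ and $\sigma>0$. We begin with the Cauchy problem
\begin{equation}\label{eq:lin}
\begin{cases}
\partial_t^2u+\partial_tu+(-\Delta)^{\sigma/2}u=F,& t\ge0,\ x\in\R^n,\\
(u,\partial_tu)(0)=(u_0,u_1).
\end{cases}
\end{equation}
For $z\ge0$, let $K_0(t,z)$ and $K_1(t,z)$ solve $K''+K'+zK=0$ with initial
values $(1,0)$ and $(0,1)$, and let $S_j(t)$ be the Fourier multiplier with
symbol $K_j(t,|\xi|^\sigma)$. Then $u=v+\Gamma F$, where
\[
v(t):=S_0(t)u_0+S_1(t)u_1,\qquad
\Gamma F(t):=\int_0^tS_1(t-\tau)F(\tau)\,d\tau .
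\]

Solutions decay like those of the corresponding heat equation; see Matsumura
\cite{Ma} for $\sigma=2$ and Karch \cite{Kar} for the fractional case. Weighted
estimates for $\sigma=2$ are due to Hayashi, Kaikina and Naumkin \cite{HKN} and
to Ikeda, Inui and Wakasugi \cite{IIW}. Fujiwara, Ikeda and Wakasugi \cite{FIW}
treated general $\sigma$ through a pointwise bound for the low frequency
kernel, obtained by a Besov space method of Shibata and Shimizu \cite{SS}. We
keep from \cite{IIW,FIW} the splitting into low and high frequencies and the
use of the Young and Hausdorff--Young inequalities. A weighted $L^2$ bound for
the kernel turns out to be enough, and it comes from differentiating the
ordinary differential equation in $z$.

\subsection{Nonlinear Problem}
Our main subject is the problem
\begin{equation}\label{eq:nl}
\partial_t^2u+\partial_tu+(-\Delta)^{\sigma/2}u=\cN(u),\qquad
(u,\partial_tu)(0)=(u_0,u_1),
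\end{equation}
where $u$ is real and $\cN$ is a nonlinearity of order $\rho>1$. Small data
global existence was proved in \cite{HKN,IIW} for $\sigma=2$, and by Chen, Fan
and Zhang \cite{CFZ} for $n\le2$. For $\sigma=2$ and slowly decaying data see
also \cite{So,DA,IIW25}. The main result of \cite{FIW}, Theorem 2.7 together
with the local Theorem 2.5, concerns all $n$ and $\sigma$. We know of no other
proof in this generality.

The longest part of \cite{FIW} is a sharp Besov estimate for $\cN(f)-\cN(g)$.
It occupies Sections 4 and 6 and both appendices. It combines the chain rule of
\cite{GOV}, Leibniz and Gagliardo--Nirenberg inequalities in Besov spaces,
second differences, and a choice of exponents in several cases. We replace it
by Lemma \ref{lem:N}, using two observations.

First, the Duhamel operator has a little smoothing to spare. Hence a bound for
one difference of one derivative of $\cN(f)$ suffices. If reciprocal Lebesgue
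exponents are chosen affine in the order of differentiation, as in Moser's
classical estimates \cite{Mo}, a single count of exponents handles all terms.
Second, the spare smoothing lets us estimate $\cN(f)-\cN(g)$ by interpolation
with a bound containing no derivatives. One contraction, in a variant of Kato's
weak metric \cite{Kato}, then gives both existence and continuous dependence.

Except at one endpoint, the spare smoothing comes from Young's inequality. At
that endpoint we use the standard $TT^*$ argument for Strichartz estimates
(see \cite{GV}). The time dependent dilation of the norms is taken from
\cite{FIW}.

\subsection{Notation and basic notions}
We write $\|\cdot\|_p$ for the $L^p(\R^n)$ norm, $m(D)$ for the multiplier with
symbol $m$, $[\,\cdot\,]$ for the integer part, $\br x=(1+|x|^2)^{1/2}$ and
$H^{0,\alpha}=\br x^{-\alpha}L^2$. Put
\[
\kappa_p=\frac np-\frac n2,\quad \lambda_t=(1+t)^{1/\sigma},\quad
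\delta=\Big(\frac\sigma2-1\Big)_+,\quad
\sigma_*=\begin{cases}\infty,&\sigma\in2\mathbb N,\\
\sigma,&\text{otherwise.}\end{cases}
\]
Fix a real $\chi\in C_c^\infty(\R^n)$ with $\chi=1$ on $|\xi|\le1$, and set
$S_j^L=S_j\chi(D)$, $S_j^H=S_j-S_j^L$. Let $\phi=\chi(\cdot/2)-\chi$, and let
$\tilde\phi\in C_c^\infty(\R^n\setminus\{0\})$ equal $1$ on
$\operatorname{supp}\phi$. With $P_M=\phi(D/M)$ and $Q_M=\tilde\phi(D/M)$ we
have $P_M=P_MQ_M$ and $1-\chi(D)=\sum_MP_M$. Sums over $M$ always run through
$1,2,4,\dots$.

Besides the classical inequalities, we use two textbook facts.
\begin{itemize}
\item \emph{Interpolation of weights} \cite[Theorems 5.1.2 and 5.5.3]{BL}.
Suppose that a linear map satisfies $\|w_1^\beta Tf\|\le A_\beta\|w_2^\beta f\|$
for $\beta=0$ and $\beta=N$, in fixed mixed Lebesgue norms with exponents in
$[1,\infty)$. Then it does so for $0<\beta<N$ with
$A_\beta=A_0^{1-\beta/N}A_N^{\beta/N}$.
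\item \emph{Van der Corput's lemma} \cite[Chapter VIII, \S1]{St}. If $\Phi$ is
real and smooth and $|\Phi''|\ge A$ on an open interval $I$, then
$|\int e^{i\Phi}\psi|\lesssim A^{-1/2}\|\psi'\|_{L^1}$ for
$\psi\in C_c^\infty(I)$.
\end{itemize}

For $s,\alpha\ge0$ let
\[
X=H^s\cap H^{0,\alpha},\qquad \cH=X\times(H^{s-\sigma/2}\cap H^{0,\alpha}).
\]
A mild solution of \eqref{eq:nl} on $[0,T]$ is a function
$u\in C([0,T];X)\cap C^1([0,T];H^{s-\sigma/2})$ with $u=v+\Gamma\cN(u)$. The
integral converges in $H^{-n}$, and we shall see that its value lies in $X$.

\section{Main Results}
\subsection{Linear Problem}
\begin{Theorem}[Time decay estimates]\label{thm:lin}
Let $j\in\{0,1\}$, $\gamma,\nu\in[1,2]$, $s_1\ge s_2\ge0$ and
$0\le\beta<\kappa_\gamma+\sigma_*$. Put $g=\br D^{-j\sigma/2}f$. Then for
$t\ge0$,
\begin{align}
\||D|^{s_1}S_j^L(t)f\|_2&\lesssim\lambda_t^{s_2-s_1}
\min\big(\lambda_t^{-\kappa_\gamma}\|f\|_{\dot B^{s_2}_{\gamma,2}},\,
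\lambda_t^{-\kappa_\nu}\||D|^{s_2}f\|_\nu\big),\label{eq:L1}\\
\||x|^\beta S_j^L(t)f\|_2&\lesssim\lambda_t^{\beta-\kappa_\gamma}\|f\|_\gamma
+\lambda_t^{-\kappa_\nu}\||x|^\beta f\|_\nu,\label{eq:L2}\\
\||D|^{s_1}S_j^H(t)f\|_2&\lesssim e^{-t/4}\||D|^{s_1}(1-\chi(D))g\|_2,
\label{eq:H1}\\
\|\br x^\beta S_j^H(t)f\|_2&\lesssim e^{-t/4}
\big(\|\br x^\beta g\|_2+\|g\|_{H^{\delta\beta}}\big).\label{eq:H2}
\end{align}
\end{Theorem}

\begin{Remark}\label{rem:lin}
The kernel of $\br D^{-\sigma/2}$ is integrable and decays exponentially. It is
$O(|x|^{\sigma/2-n})$ if $\sigma<2n$, and lies in $L^2$ if $\sigma>n$. For
$j=1$, the Young and Hardy--Littlewood--Sobolev inequalities therefore give
$\|\br x^\beta g\|_2\lesssim\|\br x^\beta f\|_q$ whenever
$\max(1,\frac{2n}{n+\sigma})\le q\le2$ and $(\sigma,q)\ne(n,1)$. So Theorem
\ref{thm:lin} contains \cite[Theorems 2.1 and 2.3]{FIW}, except that the
weighted estimates carry the extra term $\|g\|_{H^{\delta\beta}}$ if $\sigma>2$
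and require $q>1$ if $\sigma=n$. Without these changes they are false in
general; see Appendix \ref{app}.
\end{Remark}

\subsection{Nonlinear Problem}
We assume
\begin{equation}\label{eq:par}
0\le\alpha<\frac n2+\sigma_*,\quad s\ge\delta\alpha,\quad \rho>\max(1,s),\quad
(\rho-1)(n-2s)\le\min(n,\sigma).
\end{equation}
With $k:=[(s-\sigma/2)_+]$, we also assume that $\cN\in C^k(\R)$ and that, for
$0\le l\le k$ and $\theta=\min(1,\rho-l)$,
\begin{equation}\label{eq:N}
\cN^{(l)}(0)=0,\qquad
|\cN^{(l)}(z)-\cN^{(l)}(z')|\le C_{\cN}(|z|+|z'|)^{\rho-l-\theta}|z-z'|^\theta .
\end{equation}
The same bound then holds for every smaller $\theta>0$. The functions
$\pm|z|^\rho$ and $\pm|z|^{\rho-1}z$ are always admissible.

\begin{Theorem}[Local well-posedness]\label{thm:loc}
Assume \eqref{eq:par} and \eqref{eq:N}. For each ball of $\cH$ there is $T>0$
such that \eqref{eq:nl} has a unique mild solution on $[0,T]$ for all data in
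the ball. The solution depends continuously on the data. If its maximal
existence time $T_m$ is finite, then
\[
\limsup_{t\uparrow T_m}\|u(t)\|_X=\infty,\qquad
\liminf_{t\uparrow T_m}\|(u,\partial_tu)(t)\|_{\cH}=\infty,
\]
where the last norm is taken to be infinite outside $\cH$.
\end{Theorem}

\begin{Theorem}[Global well-posedness]\label{thm:glob}
Assume in addition that $\rho\ge1+\frac{2\sigma}{n+2\alpha}$ if
$\alpha<\frac n2$, and that $\rho>1+\frac\sigma n$ if $\alpha\ge\frac n2$. There
is $\varepsilon_0>0$ such that $T_m=\infty$ whenever
$\varepsilon:=\|(u_0,u_1)\|_{\cH}\le\varepsilon_0$. Moreover, for every
\begin{equation}\label{eq:a}
a\le\min(\alpha,n/2),\qquad\text{with $a<n/2$ if $\alpha=n/2$},
\end{equation}
and all $t\ge0$,
\[
\|u(t)\|_2+\lambda_t^s\||D|^su(t)\|_2+\lambda_t^{-\alpha}\||x|^\alpha u(t)\|_2
\le C_a\varepsilon\lambda_t^{-a}.
\]
\end{Theorem}

The choice $a=\kappa_r$ gives the decay estimates (2.9)--(2.11) of \cite{FIW}
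for every $r$ allowed there.

\begin{Remark}\label{rem:corr}
Theorems 2.5 and 2.7 of \cite{FIW} are false as printed. We have made the
following corrections, which are justified in Appendix \ref{app}.
\begin{enumerate}
\item[(a)] We add the condition $s\ge\delta\alpha$. It is no restriction for
$\sigma\le2$, and it is necessary for $\sigma>2$.
\item[(b)] We omit the assertion $\partial_tu\in C([0,T];H^{0,\alpha})$. It
follows from our theorems if $\alpha=0$ and $s\ge\sigma/2$, and it fails in all
other cases.
\item[(c)] In \cite{FIW}, \eqref{eq:N} is stated for $l\le\max(1,[s]-1)$. This
implies our assumption unless $s>2$ and $s-[s]\ge\sigma/2$. In that range we
also require $l=[s]$, as does the proof of \cite[Lemma 6.5]{FIW}. The printed
assumption is insufficient for some parameters in this range. We do not decide
whether it suffices for others.
\end{enumerate}
\end{Remark}

\begin{Remark}
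We do not need the lower bound \cite[(2.5)]{FIW} on $\rho$, and we always allow
equality in the upper bound. Two cases stated in \cite{FIW} are not reached by
the argument given there, and both are proved below. One is the critical
exponent $\rho=1+\frac{2\sigma}{n+2\alpha}$, where that argument needs
$r>\frac{2n}{n+2\alpha}$ with $\rho\ge1+\frac{r\sigma}n$. The other is the upper
endpoint for $\sigma=n$, where it needs the false embedding
$L^1\subset H^{-n/2}$.
\end{Remark}

\section{Proof of Theorem \ref{thm:lin}}

\begin{Lemma}\label{lem:K}
For $t,z\ge0$, $j\in\{0,1\}$ and $l\ge0$,
\[
|\partial_z^lK_j(t,z)|\le C_l\,t^l\br z^{-(l+j)/2}e^{-t\min(z,1)/3}.
\]
\end{Lemma}

\begin{proof}
With $\omega=\sqrt{z-1/4}$ we have
\begin{equation}\label{eq:K}
K_1=e^{-t/2}\frac{\sin t\omega}\omega,\qquad
K_0=e^{-t/2}\cos t\omega+\frac12K_1 .
\end{equation}
Now $\frac12-|\operatorname{Im}\omega|\ge\frac12\min(z,1)$ and
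$|\sin(t\omega)/\omega|\le\min(t,|\omega|^{-1})e^{t|\operatorname{Im}\omega|}$.
Using the factor $t$ for $\frac18\le z\le1$ and $|\omega|^{-1}$ elsewhere, we
get the case $l=0$. For $l\ge1$, the function $y=\partial_z^lK_j$ solves
$y''+y'+zy=-l\,\partial_z^{l-1}K_j$ with zero data. Hence
\[
\partial_z^lK_j(t,z)=-l\int_0^tK_1(t-\tau,z)\,\partial_z^{l-1}K_j(\tau,z)\,d\tau,
\]
and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:L1} and \eqref{eq:L2}]
Write $S_j^L(t)=m_t(\lambda_tD)$, where
\[
m_t(\eta)=\chi(\eta/\lambda_t)\,G_t(|\eta|^\sigma),\qquad
G_t(y)=K_j\big(t,y/(1+t)\big).
\]
By Lemma \ref{lem:K}, $|G_t^{(l)}(y)|\lesssim e^{-cy}$ for $y\lesssim1+t$,
uniformly in $t$. In particular $|m_t(\eta)|\lesssim e^{-c|\eta|^\sigma}$. The
H\"older and Hausdorff--Young inequalities give
\[
\||D|^{s_1}S_j^L(t)f\|_2\lesssim
\||\xi|^{s_1-s_2}m_t(\lambda_t\xi)\|_{n/\kappa_\nu}\||D|^{s_2}f\|_\nu
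\lesssim\lambda_t^{s_2-s_1-\kappa_\nu}\||D|^{s_2}f\|_\nu .
\]
For the Besov bound, apply this with $\nu=\gamma$ to each Littlewood--Paley
piece of $f$ and sum the squares.

Next, $m_t$ is bounded in $H^B$ for $0\le B<n/2+\sigma_*$. Indeed, its
derivatives decrease rapidly on $|\eta|\ge1/2$, uniformly in $t$, and on all of
$\R^n$ if $\sigma\in2\mathbb N$. On $|\eta|\le1$ we have
$|\nabla^l(m_t-m_t(0))|\lesssim|\eta|^{\sigma-l}$ for all $l\ge0$. By scaling,
the smooth dyadic piece of $m_t-m_t(0)$ on $|\eta|\sim2^{-i}$ has $H^B$ norm
$O(2^{i(B-n/2-\sigma)})$. This is summable over $i\ge0$ if $B<n/2+\sigma$.

Thus $E_t=\mathcal F^{-1}m_t$ is bounded in $H^{0,B}$. Define $\gamma^*$ by
$1/\gamma+1/\gamma^*=3/2$, and $\nu^*$ likewise. Since
$\beta<\kappa_\gamma+\sigma_*$, we may take $B>\max(n/2,\beta+n-n/\gamma)$.
H\"older's inequality then gives
$\||x|^\beta E_t\|_{\gamma^*}+\|E_t\|_{\nu^*}\lesssim1$. The kernel of
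$S_j^L(t)$ is $\lambda_t^{-n}E_t(\cdot/\lambda_t)$. So \eqref{eq:L2} follows from
$|x|^\beta\lesssim|x-y|^\beta+|y|^\beta$ and Young's inequality.
\end{proof}

\begin{proof}[Proof of \eqref{eq:H1} and \eqref{eq:H2}]
For $|\xi|\ge1$, Lemma \ref{lem:K} and the chain rule give
\[
|\nabla_\xi^lK_j(t,|\xi|^\sigma)|\lesssim e^{-t/4}|\xi|^{\delta l-j\sigma/2}.
\]
The case $l=0$ yields \eqref{eq:H1}. Put $w_M=M^\delta+|x|$. For all
$\beta\ge0$,
\begin{align}
\Big\|\br x^\beta\sum_M\br D^{j\sigma/2}S_j(t)P_Mg_M\Big\|_2^2
&\lesssim e^{-t/2}\sum_M\|w_M^\beta g_M\|_2^2,\label{eq:block}\\
\sum_M\|\br x^\beta Q_Mg\|_2^2&\lesssim\|\br x^\beta g\|_2^2.\nonumber
\end{align}
For integer $\beta$ these follow from Plancherel's theorem, the ordinary
Leibniz rule and the bounded overlap of the annuli. Interpolation of weights
gives the other $\beta$. Taking $g_M=Q_Mg$ and using
$w_M^\beta\lesssim M^{\delta\beta}+|x|^\beta$, we obtain \eqref{eq:H2}.
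\end{proof}

\section{Estimates for the free solution and the Duhamel term}
In Sections 4--6 we assume \eqref{eq:par} and \eqref{eq:N}.

\subsection{The solution space}
For a function space $Z$ put $\|f\|_{Z_t}=\lambda_t^{n/2}\|f(\lambda_t\cdot)\|_Z$.
We choose the norm of $X$ so that
\[
\|f\|_{X_t}=\|f\|_2+\lambda_t^s\||D|^sf\|_2+\lambda_t^{-\alpha}\||x|^\alpha f\|_2 .
\]
If $\alpha<\kappa_\gamma+\sigma_*$, then \eqref{eq:L1} and \eqref{eq:L2} give
\begin{equation}\label{eq:low}
\|S_j^L(t)f\|_{X_t}\lesssim\lambda_t^{-\kappa_\gamma}\|f\|_\gamma
+\lambda_t^{-\alpha-\kappa_\nu}\||x|^\alpha f\|_\nu .
\end{equation}

\begin{Lemma}\label{lem:free}
The free solution $v$ lies in $C([0,\infty);X)\cap C^1([0,\infty);H^{s-\sigma/2})$,
and $\|v(t)\|_{X_t}\lesssim\lambda_t^{-a}\|(u_0,u_1)\|_{\cH}$ for $a$ as in
\eqref{eq:a}.
\end{Lemma}

\begin{proof}
The high frequency part decays exponentially by \eqref{eq:H1}, \eqref{eq:H2},
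Remark \ref{rem:lin} and $\delta\alpha\le s$. For the low frequency part we use
\eqref{eq:low} with $f=u_j$ and $\nu=2$. Take $\gamma=2$ if $\alpha=0$, and
$\gamma=1$ if $\alpha>n/2$. Otherwise split $f$ at $|x|=\lambda_t$. Use the
exponent $1$ for the inner part, and an exponent $\gamma$ with
$(\alpha-\sigma)_+<\kappa_\gamma<\alpha$ for the outer part. The bound follows
because, by H\"older's inequality,
\[
\lambda_t^{-n/2}\|f\|_{L^1(|x|\le\lambda_t)}
+\lambda_t^{-\kappa_\gamma}\|f\|_{L^\gamma(|x|>\lambda_t)}
\lesssim\lambda_t^{-a}\|\br x^\alpha f\|_2 .
\]

Continuity of $(v,\partial_tv)$ in $H^s\times H^{s-\sigma/2}$ follows from
\eqref{eq:K} and dominated convergence. For Schwartz data, Theorem
\ref{thm:lin} shows that $v$ is locally bounded in $H^{0,\beta}$ for some
$\beta>\alpha$, so $v$ is continuous in $H^{0,\alpha}$. The general case follows
by density.
\end{proof}

\subsection{A single frequency block}
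\begin{Lemma}\label{lem:block}
For $M\ge1$, $r\in[1,2]$ and $0\le\beta\le\alpha$, the estimate
\begin{equation}\label{eq:gain}
\|\br x^\beta P_M\Gamma F(t)\|_2\lesssim M^{(1-\zeta)\kappa_r-\sigma/2}
\big\|e^{-(t-\tau)/8}w_M^\beta F(\tau)\big\|_{L^2_\tau(0,t;L^r)}
\end{equation}
holds with $\zeta=0$. If $\sigma\le n$, it holds with some $\zeta\in(0,1)$
depending only on $n,\sigma,\alpha$. For $\beta=0$ we may replace $\Gamma F$ by
$M^{-\sigma/2}\partial_t\Gamma F$.
\end{Lemma}

\begin{proof}
Since $w_M(x+y)\le w_M(x)(1+|y|)$, Young's inequality gives
\[
\|w_M^\beta\br D^{-\sigma/2}Q_MF\|_2\lesssim M^{\kappa_r-\sigma/2}\|w_M^\beta F\|_r .
\]
Now use \eqref{eq:block} with a single term, and the Cauchy--Schwarz inequality
in $\tau$. This proves \eqref{eq:gain} with $\zeta=0$ for every $\beta\ge0$.

Let $\sigma\le n$. By interpolation of weights it suffices to find $\zeta>0$ for
$\beta=0$, and we may assume that $M$ is large. Put
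$\omega(\xi)=(|\xi|^\sigma-\frac14)^{1/2}$. As $M\to\infty$, the function
$M^{-\sigma/2}\omega(M\eta)$ tends to $|\eta|^{\sigma/2}$ smoothly near
$\operatorname{supp}\phi$. The Laplacian of the limit is
$\frac\sigma2(\frac\sigma2+n-2)|\eta|^{\sigma/2-2}$, which does not vanish for
$\sigma\le n$. So $\operatorname{supp}\phi$ is covered by finitely many cubes, on
each of which $|\partial_{\eta_i}^2(\omega(M\eta))|\gtrsim M^{\sigma/2}$ for some
$i$. By a partition of unity and van der Corput's lemma in $\eta_i$, the kernel
of $e^{it\omega(D)}P_M^2$ is $O(M^{n-\sigma/4}|t|^{-1/2})$. The Riesz--Thorin
theorem gives
\[
\|e^{it\omega(D)}P_M^2\|_{L^r\to L^{r'}}\lesssim
M^{2(1-\zeta)\kappa_r}|t|^{-\kappa_r/n},\qquad \zeta=\frac\sigma{4n}.
\]
Expanding the square, we obtain
\begin{align*}
&\Big\|\int_0^\infty e^{-t/2\pm it\omega(D)}P_MG(t)\,dt\Big\|_2^2\\
&\qquad\lesssim M^{2(1-\zeta)\kappa_r}\int_0^\infty\!\!\int_0^\infty
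\frac{e^{-(t+t')/2}}{|t-t'|^{\kappa_r/n}}\|G(t)\|_r\|G(t')\|_r\,dt\,dt'.
\end{align*}
The double integral is $O(\|e^{-t/8}G\|_{L^2_tL^r}^2)$, since
$e^{-3|t|/8}|t|^{-\kappa_r/n}\in L^1(\R)$. By \eqref{eq:K}, $M^{\sigma/2}P_MS_1(t)$
is a sum of the two operators $e^{-t/2\pm it\omega(D)}P_M$, each composed with a
uniformly bounded multiplier independent of $t$. This proves \eqref{eq:gain}.
The operator $P_M\partial_tS_1(t)$ has the same form, which gives the last
assertion for both choices of $\zeta$.
\end{proof}

\subsection{The auxiliary space and the Duhamel term}
Put
\[
\mu=\min(s,k+1),\qquad
\kappa=\begin{cases}(\rho-1)(\frac n2-s),&s<\frac n2,\\
\frac14\min(n,\sigma,n(\rho-1)),&s\ge\frac n2.\end{cases}
\]
Then $0<\kappa\le\frac12\min(n,\sigma)$ and $0\le s-\mu<\sigma/2$. Define
$1\le q\le p\le2$ by
\[
\kappa_q=\kappa,\qquad \kappa_p=(\kappa-s+\mu)_+ ,
\]
so that $s-\mu+\kappa_p=\max(\kappa,s-\mu)$. If $\kappa<\sigma/2$, take $\zeta=0$
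in Lemma \ref{lem:block}. In the endpoint case $\kappa=\sigma/2$ we have
$\sigma\le n$, and we take $\zeta>0$. In both cases we can fix
$\mu'\in(\mu-1,\mu)$ so close to $\mu$ that
\begin{equation}\label{eq:room}
(1-\zeta)\kappa<\frac\sigma2,\qquad s-\mu'+(1-\zeta)\kappa_p<\frac\sigma2,\qquad
s-\mu'+\kappa_p<\frac{3\sigma}4 .
\end{equation}
The gap $\mu-\mu'$ is the spare smoothing. The auxiliary space $Y$ has the norm
\[
\|F\|_Y=\|\br x^\alpha F\|_q+\sup_{M\in[1,\infty)}M^{\mu'}\|Q_MF\|_p .
\]
Bernstein's inequality and \eqref{eq:room} give $Y\subset H^{s-3\sigma/4}$.

Finally, let $b=\min(\frac n2,\max(\kappa,\alpha+\frac\kappa2))$, and define
$\gamma$ by $\kappa_\gamma=b$. Then $b>\alpha$ if $\alpha<n/2$, and $b=n/2$
otherwise. In particular $\alpha<\kappa_\gamma+\sigma_*$. Either $b=\kappa$ or
$0<b-\kappa<\alpha$, so $Y\subset L^\gamma$ by H\"older's inequality.

\begin{Lemma}[Estimate of the Duhamel term]\label{lem:duh}
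Let $F\in L^2(0,T;Y)$ and $0\le t\le T$.
\begin{enumerate}
\item[(i)] We have $\Gamma F\in C([0,T];X)\cap C^1([0,T];H^{s-\sigma/2})$. With
constants uniform for bounded $T$,
\begin{gather*}
\|\Gamma F(t)\|_X+\|\partial_t\Gamma F(t)\|_{H^{s-\sigma/2}}
\lesssim\|F\|_{L^2(0,t;Y)},\\
\|\Gamma F(t)\|_2\lesssim\|F\|_{L^2(0,t;L^q)}.
\end{gather*}
\item[(ii)] If $\|F(\tau)\|_{Y_\tau}\le\lambda_\tau^{-\sigma-c}$ on $[0,T]$ with
$c\ne b$, then $\|\Gamma F(t)\|_{X_t}\lesssim\lambda_t^{-\min(b,c)}$, uniformly
in $T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $y(\tau)=\|F(\tau)\|_{Y_\tau}$. We claim that
\begin{equation}\label{eq:duh}
\begin{split}
\|\Gamma F(t)\|_{X_t}\lesssim{}&
\int_0^t\Big(\frac{\lambda_\tau}{\lambda_t}\Big)^b
\Big(\frac{1+t}{1+t-\tau}\Big)^{3/4}y(\tau)\,d\tau\\
&+\big\|e^{-(t-\tau)/9}(1+\tau)^{3/4}y(\tau)\big\|_{L^2_\tau(0,t)} .
\end{split}
\end{equation}
By scaling, for $F=F(\tau)$, $y=y(\tau)$ and $M\ge1$,
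\begin{equation}\label{eq:scale}
\|F\|_\gamma\lesssim\lambda_\tau^by,\qquad
\|\br x^\alpha F\|_q\le\lambda_\tau^{\alpha+\kappa}y,\qquad
M^{\mu'}\|Q_MF\|_p\le\lambda_\tau^{\kappa_p-\mu'}y .
\end{equation}

\emph{Low frequencies.} Let $\ell=\lambda_{t-\tau}$. If $\tau\le t/2$, then
$\ell\sim\lambda_t$. So \eqref{eq:low} with $\nu=q$, \eqref{eq:scale} and
$b\le\alpha+\kappa$ give
$\|S_1^L(t-\tau)F\|_{X_t}\lesssim(\lambda_\tau/\lambda_t)^by$.
If $\tau\ge t/2$, then $\lambda_\tau\sim\lambda_t$, and \eqref{eq:L2} gives
\[
\lambda_t^{-\alpha}\||x|^\alpha S_1^L(t-\tau)F\|_2\lesssim
\big((\lambda_t/\ell)^{b-\alpha}+(\lambda_t/\ell)^\kappa\big)y
\lesssim(\lambda_t/\ell)^{3\sigma/4}y .
\]
The symbol of $S_1^L(t-\tau)$ is bounded by a multiple of
$\br{\ell\xi}^{-3\sigma/4}\le(\lambda_t/\ell)^{3\sigma/4}\br{\lambda_t\xi}^{-3\sigma/4}$.
Since $Y\subset H^{s-3\sigma/4}$, the rest of the $X_t$ norm obeys the same
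bound. This accounts for the first term in \eqref{eq:duh}.

\emph{High frequencies.} Apply \eqref{eq:gain} to $Q_MF$. For the unweighted
norms take $\beta=0$ and $r=p$. For the weighted norm take $\beta=\alpha$ and
split $Q_MF$ at $|x|=M^\delta$. On the inner part $w_M^\alpha\lesssim M^s$, and we
take $r=p$. On the outer part $w_M\le2|x|$, and we take $r=q$, noting that the
$Q_M$ are uniformly bounded on $\br x^{-\alpha}L^q$. By \eqref{eq:room} there is
$c_0>0$ such that
\[
\|P_M\Gamma F(t)\|_{X_t}\lesssim M^{-c_0}\Big\|e^{-(t-\tau)/8}
\big(\lambda_t^sM^{\mu'}\|Q_MF\|_p+\lambda_t^{-\alpha}\|\br x^\alpha F\|_q\big)
\Big\|_{L^2_\tau(0,t)} .
\]
By \eqref{eq:scale}, \eqref{eq:room} and $\lambda_t\le\lambda_{t-\tau}\lambda_\tau$,
the sum in parentheses is at most $2\lambda_{t-\tau}^s(1+\tau)^{3/4}y$. Summing
over $M$ completes the proof of \eqref{eq:duh}.

Assertion (ii) follows by splitting the integral in \eqref{eq:duh} at $t/2$.
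The bound in $X$ in (i) is immediate. For the other two bounds, sum Lemma
\ref{lem:block} with $\beta=0$ over $M$, taking $r=p$ and $r=q$ respectively. At
low frequencies use \eqref{eq:L1} and $\partial_tS_1=S_0-S_1$. Continuity in $t$
holds because $\Gamma$ is a convolution in time and translations are continuous
in $L^2(\R;Y)$.
\end{proof}

\section{Estimates for nonlinearity}

\begin{Lemma}\label{lem:N}
There is $\vartheta\in(0,1)$ such that, for $\|f\|_X,\|g\|_X\le R$,
\begin{align}
\|\br x^\beta(\cN(f)-\cN(g))\|_q&\lesssim R^{\rho-1}\|\br x^\beta(f-g)\|_2
\qquad(0\le\beta\le\alpha),\label{eq:N1}\\
\|\cN(f)-\cN(g)\|_Y&\lesssim R^{\rho-1}\|f-g\|_X+R^{\rho-\vartheta}\|f-g\|_2^\vartheta .
\label{eq:N2}
\end{align}
In particular $\|\cN(f)\|_Y\lesssim\|f\|_X^\rho$. The constants are proportional
to $C_{\cN}$.
\end{Lemma}

\begin{proof}
For $0\le r\le\mu$, let $1/p_r=1/p_0+\mathfrak ar$ be the affine function with
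\[
\frac n{p_0}=\frac\kappa{\rho-1},\qquad \frac n{p_\mu}=\frac n2-\min(\kappa,s-\mu).
\]
(If $\mu=0$, then $s=0$ and both formulas give $p_0=2$.) The conditions
$2\le p_r<\infty$ and $n/2-n/p_r\le s-r$ hold at $r=0$ and $r=\mu$, hence in
between. Thus $H^{s-r}\subset L^{p_r}$. Also
\begin{equation}\label{eq:pq}
\frac1q=\frac{\rho-1}{p_0}+\frac12,\qquad
\frac1p=\frac{\rho-1}{p_0}+\frac1{p_\mu}=\frac\rho{p_0}+\mathfrak a\mu .
\end{equation}
So \eqref{eq:N1} follows from \eqref{eq:N} with $l=0$ and H\"older's inequality.

We next show that
\begin{equation}\label{eq:N3}
\|Q_M\cN(f)\|_p\lesssim M^{-\mu}R^\rho .
\end{equation}
If $s=0$, then $p=q$ and this follows from \eqref{eq:N1}. Let $s>0$, so that
$\theta:=\mu-k\in(0,1]$ and $\theta<\rho-k$. By density, \eqref{eq:N1} and
Bernstein's inequality, we may assume $f\in C_c^\infty$. Write $f_h=f(\cdot+h)$
and $\Delta_hf=f_h-f$. Since $\tilde\phi$ vanishes near the origin,
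\[
Q_MF=M^{-k}\int\Psi(h)\cdot\Delta_{h/M}\nabla^kF\,dh
\]
for a tensor valued Schwartz function $\Psi$ of mean zero. It therefore
suffices to prove
\begin{equation}\label{eq:diff}
\|\Delta_h\nabla^k\cN(f)\|_p\lesssim|h|^\theta R^\rho .
\end{equation}
The embeddings above and $|e^{ih\cdot\xi}-1|\le2|h|^r|\xi|^r$ give
\begin{equation}\label{eq:sob}
\|\nabla^mf\|_{p_m}\lesssim R,\qquad
\|\Delta_h\nabla^mf\|_{p_{m+r}}\lesssim|h|^rR
\qquad(0\le r\le1,\ m+r\le\mu).
\end{equation}
For $k=0$, \eqref{eq:diff} follows from
$|\Delta_h\cN(f)|\lesssim(|f|+|f_h|)^{\rho-1}|\Delta_hf|$, \eqref{eq:pq} and
\eqref{eq:sob}. For $k\ge1$, each component of $\nabla^k\cN(f)$ is a sum of
products
\[
\cN^{(l)}(f)\,\partial^{m_1}f\cdots\partial^{m_l}f,\qquad
1\le l\le k,\quad m_1+\dots+m_l=k,
\]
where $\partial^m$ denotes a partial derivative of order $m\ge1$. The difference
of such a product is a sum of products in which $\Delta_h$ falls on one factor
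and some of the others are translated. We use \eqref{eq:sob} with $r=\theta$ for
$\Delta_h\partial^{m_i}f$. For the first factor we use
\[
|\cN^{(l)}(f)|\lesssim|f|^{\rho-l},\qquad
|\Delta_h\cN^{(l)}(f)|\lesssim(|f|+|f_h|)^{\rho-l-\theta}|\Delta_hf|^\theta,
\]
with $f$ in $L^{p_0}$ and $\Delta_hf$ in $L^{p_1}$. Every resulting term has total
degree $\rho$ in $f$ and total order $k+\theta=\mu$. Hence its reciprocal
exponents add up to $\rho/p_0+\mathfrak a\mu=1/p$. H\"older's inequality gives
\eqref{eq:diff}, and so \eqref{eq:N3} holds.

Finally, \eqref{eq:N3}, Bernstein's inequality and \eqref{eq:N1} give, for
$M\ge1$,
\begin{align*}
\|Q_M(\cN(f)-\cN(g))\|_p
&\lesssim\min\big(M^{-\mu}R^\rho,\,M^nR^{\rho-1}\|f-g\|_2\big)\\
&\le M^{-\mu'}R^{\rho-\vartheta}\|f-g\|_2^\vartheta,
\end{align*}
where $\vartheta=(\mu-\mu')/(\mu+n)$. Together with \eqref{eq:N1}, this proves
\eqref{eq:N2}.
\end{proof}

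\section{Proofs of Theorems \ref{thm:loc} and \ref{thm:glob}}
\subsection{Proof of Theorem \ref{thm:loc}}
Let $v$ be any element of $C([0,1];X)$ of norm at most $R/2$, and let $T\le1$.
The closed ball of radius $R$ in $C([0,T];X)$ is complete for the metric
\[
d(u,\tilde u)=\sup_{t\le T}\|u(t)-\tilde u(t)\|_X
+\sup_{t\le T}\|u(t)-\tilde u(t)\|_2^\vartheta,
\]
which induces the norm topology. By Lemmas \ref{lem:duh}(i) and \ref{lem:N},
\[
\sup_{t\le T}\|\Gamma\cN(u)(t)\|_X\le CT^{1/2}R^\rho,\qquad
d(\Gamma\cN(u),\Gamma\cN(\tilde u))\le C_RT^{\vartheta/2}d(u,\tilde u).
\]
For small $T=T(R)$, the map $u\mapsto v+\Gamma\cN(u)$ is therefore a contraction
of the ball with constant $1/2$. The fixed points belonging to $v$ and
$\tilde v$ satisfy $d(u,\tilde u)\le2d(v,\tilde v)$. With Lemma \ref{lem:free},
this gives existence and continuous dependence in $C([0,T];X)$. Lemmas
\ref{lem:duh}(i) and \ref{lem:N} then give the same in
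$C^1([0,T];H^{s-\sigma/2})$. Any two mild solutions with the same data satisfy
$\|(u-\tilde u)(t)\|_2^2\lesssim\int_0^t\|u-\tilde u\|_2^2\,d\tau$, so they agree
by Gronwall's inequality.

Suppose that $T_m<\infty$. To continue $u$ from a time $t_0<T_m$, apply the
construction to
\[
v_{t_0}(t)=\big(v+\Gamma(\mathbf 1_{(0,t_0)}\cN(u))\big)(t_0+t).
\]
By maximality, the norm of $v_{t_0}$ in $C([0,1];X)$ tends to infinity as
$t_0\uparrow T_m$. By Lemmas \ref{lem:duh}(i) and \ref{lem:N}, $u$ cannot be
bounded in $X$. Moreover $v_{t_0}$ is the free solution with data
$(u,\partial_tu)(t_0)$, so Lemma \ref{lem:free} gives
$\|(u,\partial_tu)(t_0)\|_{\cH}\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:glob}}
By the assumption on $\rho$, we can fix $a_0$ satisfying \eqref{eq:a} and
$c\ne b$ such that
\[
\rho a_0+(\rho-1)\frac n2\ge\sigma+c,\qquad \min(b,c)=\min\Big(\alpha,\frac n2\Big).
\]
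Indeed, if $\alpha<n/2$, take $a_0=c=\alpha<b$; this includes the critical case.
If $\alpha\ge n/2$, take $a_0$ slightly below and $c$ slightly above $b=n/2$.

For $T<T_m$ let $A(T)=\sup_{t\le T}\lambda_t^{a_0}\|u(t)\|_{X_t}$. Applying Lemma
\ref{lem:N} to $u(\tau,\lambda_\tau\cdot)$, we get for $\tau\le T$
\[
\|\cN(u(\tau))\|_{Y_\tau}\lesssim\lambda_\tau^{-(\rho-1)n/2}\|u(\tau)\|_{X_\tau}^\rho
\le\lambda_\tau^{-\sigma-c}A(T)^\rho .
\]
Lemmas \ref{lem:free} and \ref{lem:duh}(ii) now give, for $t\le T$ and every $a$
as in \eqref{eq:a},
\begin{equation}\label{eq:final}
\lambda_t^a\|u(t)\|_{X_t}\le C_a\varepsilon+CA(T)^\rho .
\end{equation}
With $a=a_0$ we obtain $A(T)\le C\varepsilon+CA(T)^\rho$. The function $A$ is
continuous and $A(0)\lesssim\varepsilon$. Hence $A(T)\lesssim\varepsilon$ for all
$T<T_m$, provided that $\varepsilon_0$ is small. Theorem \ref{thm:loc} shows that
$T_m=\infty$, and \eqref{eq:final} gives the decay estimates. \qed

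\appendix
\section{Counterexamples}\label{app}
In (a) and (b) we take $\cN=0$ and $u_1=0$, and fix $t>0$. By linearity, complex
data may be used, and the resulting bad data can be made arbitrarily small.

\subsection*{(a) The condition $s\ge\delta\alpha$}
This obstruction is familiar for dispersive equations; see \cite{NP}. Let
$\sigma>2$ and $f_R=e^{iRx_1}\varphi$, where $0\ne\hat\varphi\in C_c^\infty$ and
$R\to\infty$. On $\operatorname{supp}\hat f_R$ we have
$\partial_1\omega\sim R^\delta$, and the higher derivatives of $\omega$ are
$O(R^{\delta-1})$. We use \eqref{eq:K} and integrate by parts in $\xi_1$. This
shows that $\|S_0(t)f_R\|_2^2\to\frac12e^{-t}\|\varphi\|_2^2$. It also shows that
$S_0(t)f_R=O(R^{-N})$ for all $N$ on $|x|\le cR^\delta$, if $c>0$ is small. Hence
\[
\||x|^\alpha S_0(t)f_R\|_2\gtrsim R^{\delta\alpha},\qquad\text{while}\qquad
\|f_R\|_X\lesssim R^s .
\]
If $s<\delta\alpha$, the closed graph theorem yields $u_0\in X$ with
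$S_0(t)u_0\notin X$. In the same way
$\||x|^\alpha S_1(t)f_R\|_2\gtrsim R^{\delta\alpha-\sigma/2}$. Since
$|f_R|=|\varphi|$, the weighted estimates of \cite[Theorems 2.1 and 2.3]{FIW}
also fail in general for $\sigma>2$.

\subsection*{(b) The weight on $\partial_tu$}
The symbol of $\partial_tS_0(t)$ is $-e^{-t/2}|\xi|^\sigma\sin(t\omega)/\omega$. If
this operator maps $X$ into $H^{0,\alpha}$, it does so boundedly, by the closed
graph theorem. For $\alpha=0$ this forces $s\ge\sigma/2$. For $\alpha>0$, apply
the bound to $f(\cdot-y)$, divide by $|y|^\alpha$, and let $|y|\to\infty$. We
obtain $\|\partial_tS_0(t)f\|_2\lesssim\|f\|_2$, which is impossible because the
symbol is unbounded.

The same translation argument applies to \cite[(2.3)]{FIW} with $\sigma=n$ and
$\gamma=\nu=1$. It would make $S_1(t)$ bounded from $L^1$ to $L^2$, although
$K_1(t,|\xi|^n)\notin L^2$.

\subsection*{(c) The smoothness of $\cN$}
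For related obstructions in other equations see \cite{CDW}. Let $n=1$, $s=2.9$,
$\sigma=0.1$, $\alpha=0$, $\rho=3$, and
\[
\cN=\sum_{j\ge1}\cN_j,\qquad \cN_j(z)=R_j^{-2.1}z^3\chi(z)\cos(R_jz),\qquad
R_j=2^{10^j}.
\]
Then \eqref{eq:N} holds for $l=0,1$, and all the printed hypotheses of
\cite[Theorems 2.5 and 2.7]{FIW} are satisfied. Let $u_1=0$, and let
$u_0\in C_c^\infty$ equal $\varepsilon x$ on $[1,2]$, where $0<\varepsilon<1/2$ is
arbitrary. Suppose that a mild solution exists on some $[0,T]$. By the
equation, $\int_0^t\cN(u)\,d\tau$ is bounded in $H^{2.8}$ and $\partial_t^2u$ is
bounded. In particular $u=u_0+O(t^2)$ uniformly in $x$. Fix a nonzero
$\varphi\ge0$ in $C_c^\infty(1,2)$, put $t_j=cR_j^{-1/2}$, and set
\[
I_j(F)=\int_0^{t_j}\!\!\int F(\tau,x)\,\varphi(x)e^{-i\varepsilon R_jx}\,dx\,d\tau .
\]
The $H^{2.8}$ bound gives $I_j(\cN(u))=O(R_j^{-2.8})$.

The sum $\sum_{i<j}\cN_i$ satisfies \eqref{eq:N} for $l\le2$ with constant
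$O(R_{j-1})=O(R_j^{0.1})$. By Lemma \ref{lem:N} and $Y\subset H^{2.8}$, it
contributes $O(R_j^{-2.7})$ to $I_j(\cN(u))$. The sum $\sum_{i>j}\cN_i$ is
uniformly $O(R_j^{-21})$. Thus $I_j(\cN_j(u))=O(R_j^{-2.7})$. On the other hand,
$R_ju=\varepsilon R_jx+O(c^2)$ on $[0,t_j]\times[1,2]$, so
\[
I_j(\cN_j(u))=cR_j^{-2.6}\Big(\frac12\int\varphi u_0^3\,dx+O(c^2)+o(1)\Big).
\]
For small fixed $c>0$, this is a contradiction as $j\to\infty$.

\end{document}
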